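# Stochastic averaging for lattices of rotators whose coupling is an arbitrary power of the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider nonlinear rotators on a finite subset of $\mathbb Z^d$, coupled to each other with strength $\varepsilon^a$ and to thermostats with strength $\varepsilon$. Dymov derived an autonomous equation for their actions, uniformly in the number $N$ of rotators, for $a\ge1$ in general and for $a\ge 1/2$ when the spins alternate. For smooth rotators with non-degenerate twist we lower these thresholds to $a>2/3$ and $a>1/3$. When all twists have the same sign and the initial actions have bounded densities, we reach every $a>0$, still uniformly in $N$. For fixed $N$ we also reach every $a>0$ for a class of systems with alternated spins, and we identify the limit of the stationary measures.

## 1. Introduction

### The model

Let $\mathcal C\subset\mathbb Z^d$ have $N$ sites, and let $B(j,r)$ be the $\ell^1$-ball in $\mathcal C$. For $u\in\mathbb C^{\mathcal C}$ write $u_j=\sqrt{2I_j}\,e^{i\varphi_j}$. We use the real scalar product on $\mathbb C\simeq\mathbb R^2$ and the bracket $\{P,Q\}=\sum_j\nabla_jP\cdot i\nabla_jQ$. Put
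$$H=H_0+\frac{\delta}{4}\sum_{|j-l|=1}G(|u_j-u_l|^2),\qquad H_0=\sum_jF_j(I_j),\qquad \omega_j=F_j',\qquad \delta=\varepsilon^a .$$
In slow time, the system of [D1] is
$$du_j=\varepsilon^{-1}i\nabla_jH\,dt+g_j(u)\,dt+\sqrt{\mathcal T_j}\,d\beta_j,\tag{1}$$
where the $\beta_j$ are independent standard planar Brownian motions. The processes $W_j=\int e^{i\varphi_j}\cdot d\beta_j$ are independent real Brownian motions, and
$$dI_j=(g_j\cdot u_j+\mathcal T_j)\,dt+\sqrt{2\mathcal T_jI_j}\,dW_j+dA_j,\qquad A_j(t)=\varepsilon^{-1}\int_0^t\{I_j,H\}\,ds.\tag{2}$$
The Hamiltonian transfer $A_j$ has a derivative of order $\varepsilon^{a-1}$.

Let $\mathcal R_j(I)$ be the average of $g_j\cdot u_j$ over the angles. Let $\bar I$ be the unique strong solution of the *averaged equation*
$$d\bar I_j=(\mathcal R_j(\bar I)+\mathcal T_j)\,dt+\sqrt{2\mathcal T_j\bar I_j}\,dW_j,\qquad \bar I(0)=I(0).\tag{3}$$
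For its well-posedness see [YW] and [D1, §4].

### Previous results

Dymov [D1] proved that $I$ converges in law to $\bar I$ on $[0,T]$, uniformly in $N$, in two cases:

- for $a\ge1$ with arbitrary spins;
- for $a\ge1/2$ with *alternated spins*, meaning $\omega_j=(-1)^{|j|}f(2I_j)$ with $f>0$.

He also proved convergence of the stationary measures. This is uniform in $N$ under a uniqueness assumption on the infinite averaged system.

The other averaging theorems for such systems that I know of take the Hamiltonian perturbation to be of order $\varepsilon$. These include [FW], [D2], [HKP] and those in the recent survey [K].

Arbitrary powers of the coupling were reached in a different problem by De Roeck and Huveneers [DH]. They proved asymptotic localization of energy for the one-dimensional rotor and discrete nonlinear Schrödinger (DNLS) chains in Gibbs equilibrium.

### New results

We assume the following, with constants independent of $\mathcal C$, $j$ and $\varepsilon$.

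**(H1)** The functions $\omega_j,G$ are smooth on $[0,\infty)$. Each $g_j$ is smooth and depends only on the variables in $B(j,1)$. These functions and each of their derivatives grow at most polynomially. Moreover $|\omega_j'|\ge c_0$ and $c_0\le\mathcal T_j\le C_0$, where $0<c_0\le1$.

**(H2)** For some $p\ge2$ and $\gamma_0\in(0,1)$ we have $s|G'(s^2)|\le C_0(1+s^{p-1})$ for $s\ge0$, and
$$\sum_l\gamma^{|l-j|}\big(g_l(u)\cdot u_l+c_0|u_l|^p-C_0\big)\le0\qquad(j\in\mathcal C,\ \gamma_0\le\gamma\le1).$$

**(H3)** $u(0)$ is independent of $\beta$, and $\mathbb Ee^{c_0|u_j(0)|^2}\le C_0$.

For example, $g_l=-|u_l|^{p-2}u_l$ is allowed. We call $\omega_j'$ the *twist*.

**Theorem 1 (uniform in $N$).** *Assume (H1)–(H3) and one of the following.*

- **(A)** *The spins alternate, $(-1)^{|j|}\omega_j\ge c_0$, and $a>1/3$.*
- **(B)** *$a>2/3$.*
- **(C)** *$a>0$ and all twists have the same sign. For every $n$, any $n$ distinct initial actions have a joint density bounded by a constant $C_n$.*

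*Then there is $c=c(a)>0$ such that, for every $T$,*
$$\mathbb P\Big(\sup_{t\le T}|I_j(t)-\bar I_j(t)|>\varepsilon^c\Big)\longrightarrow0\qquad(\varepsilon\to0),\tag{4}$$
*uniformly in $\mathcal C$ and $j\in\mathcal C$.*

For a given initial law, the law of $\bar I$ does not depend on $\varepsilon$. Hence (4) implies Dymov's convergence in law, and adds a pathwise polynomial rate. Case (C) includes the damped and driven DNLS lattice in any dimension, with any temperature profile allowed by (H1). For that model only $a\ge1$ was covered before.

**Theorem 2 (fixed $N$).** *Fix $\mathcal C$ and assume (H1)–(H3). Then (4) holds for every $a>0$ in each of the following cases.*

- **(C′)** *All twists have the same sign.*
- **(D)** *$G$ is a polynomial and $\omega_j''/\omega_j'>0$ on $(0,\infty)$ for all $j$. The law of $u(0)$ is fixed and absolutely continuous.*

*Suppose the coefficients and $a$ are as in (A), (B), (C′) or (D). Then the stationary measure $\mathfrak m^\varepsilon$ of (1) converges weakly to $\pi\times d\varphi$, where $\pi$ is the stationary measure of (3).*

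Case (D) includes the alternated spins $\omega_j=(-1)^{|j|}(1+2I_j)^m$ with $m\ge2$.

**Limitations.** Dymov assumes only finite smoothness, allows isolated zeros of the twist, and needs no uniform lower bound on the temperatures. Condition (H2) is his dissipativity condition with an explicit dependence on $\gamma$. I do not prove uniformity in $N$ for the stationary measures, or for alternated spins with $a\le1/3$.

### Method and credit

The task is to show that $A_j$ is small. For small $a$ the motion inside a resonance is not perturbative, and the noise drives the system across resonances very many times. We construct exact integrals of a normal form that stay close to the actions even inside resonances. Their Itô corrections are large. A local Fisher information bound, which comes from Liouville's theorem, shows that these corrections cancel.

Several ingredients are borrowed:

- weighted action sums and the first normal form step in case (A), from [D1];
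- smooth resonance cutoffs and the rarity of many simultaneous resonances, from [DH];
- confinement by convexity, from Nekhoroshev [Ne];
- control of Fisher information by entropy production, as in [GPV], and the related Dirichlet form approach to averaging in [BR];
- anti-concentration by short-time approximation, in the spirit of [FP].

## 2. Reduction to two propositions

**Conventions.** A smaller coupling can be absorbed in $G$, so we assume $a\le1$. Put $\ell=\log(1/\varepsilon)$ and $K=\varepsilon^{-\kappa}$.

We write $X\lesssim Y$ if $|X|\le K^CY$ for small $\varepsilon$, where $C$ is independent of $\kappa$, $\varepsilon$, $\mathcal C$ and the sites. In Theorem 2, constants may depend on $\mathcal C$. The number $\kappa>0$ is chosen last, so that each factor $K^C$ is beaten by the power of $\varepsilon$ it is compared with.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\varepsilon^m)$ for every $m$, uniformly in the parameters. Polynomially many such events may be intersected. For deterministic $q$, a continuous local martingale starting at $0$ satisfies w.o.p. $|\mathcal M_t|\le K\sqrt q$ as long as $\langle\mathcal M\rangle_t\le q$. Variables $\xi_j$ have *exponential tails* if $\mathbb P(\xi_j>y)\le Ce^{-y/C}$ uniformly.

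Fix a smooth even $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. For $k\in\mathbb Z^{\mathcal C}$ let
$$P_k(u)=\int P\big((e^{i\vartheta_l}u_l)_l\big)e^{-ik\cdot\vartheta}\,d\vartheta,$$
with normalized measure on the torus. If $P$ is smooth in $u$, so is $P_k$. For a function $J$ of the actions,
$$\{P_k,J\}=i(k\cdot\nabla_IJ)P_k.\tag{5}$$

**Lemma 1.**

*(a) There are $\xi_j$ with exponential tails such that $I_j(t)\le\xi_j+C\max_l|A_l(t)|$ for $t\le T$. The variables $\sup_{t\le T}\bar I_j$ also have exponential tails.*

*(b) For each $j$, w.o.p. $\sup_{t\le T}I_j\le\varepsilon^{-2d-1}$.*

*Proof.* Let $\gamma<1$ and $Q=\sum_l\gamma^{|l-j|}I_l$. Its martingale part satisfies $d\langle\mathcal M\rangle\le C\sum_l\gamma^{|l-j|}(1+|u_l|^p)dt$. For small $c'>0$ let $\xi=\sup_t(\mathcal M_t-c'\langle\mathcal M\rangle_t)$, so that $\mathbb P(\xi>y)\le e^{-2c'y}$. By (2) and (H2),
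$$Q(t)\le Q(0)+\xi+C(1-\gamma)^{-d}+\sum_l\gamma^{|l-j|}\Big(A_l(t)-\frac{c_0}2\int_0^t|u_l|^pds\Big).$$
By (H3) and Jensen's inequality, $(1-\gamma)^dQ(0)$ has exponential tails. Taking $\gamma=\gamma_0$ gives (a) for $I$. For $\bar I$, use (H2) averaged over the angles.

For (b) take $\gamma=1-\varepsilon^2$. Each bond term commutes with the sum of its two actions. Therefore
$$\Big|\sum_l\gamma^{|l-j|}\dot A_l\Big|\le C\varepsilon^{-1}(1-\gamma)\sum_l\gamma^{|l-j|}(1+|u_l|^p),$$
and this is absorbed by the other terms. ∎

**Proposition 2.** *In cases (A), (B), (C), (C′) there is $b=b(a)\in(0,a]$ with the following property. Let $\nu=\varepsilon^b$, fix any $M$, and suppose $N\le\varepsilon^{-M}$. Then with probability $1-o(1)$ we have $|A_j(t)|\le\nu/2$ for all $j$ and all $t\le T$.*

Define
$$\tau_*=T\wedge\inf\{t:\max_j|A_j|\ge\nu\ \text{ or }\ \max_jI_j\ge\ell^2\}.$$
It suffices to prove the bound of Proposition 2 for $t\le\tau_*$. Lemma 1(a) then gives $\tau_*=T$ with probability $1-o(1)$.

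**Proposition 3.** *Let $\nu=\varepsilon^b$ with $0<b\le a$, and let $N$ be arbitrary. Let $\tau\le T$ be a stopping time before which $|A_l|\le\nu$ and $I_l\le\ell^2$ for all $l\in B(j,2\ell)$. Suppose that, with probability $1-o(1)$, $\sup_{t<\tau}I_l\le\xi_l$ for all these $l$, where the $\xi_l$ have exponential tails. Then*
$$\mathbb P\Big(\sup_{t<\tau}|I_j-\bar I_j|>\varepsilon^{b/300}\Big)=o(1).$$

*Proof of Theorem 1 and of (4) in case (C′).* Let $u'$ solve the system on $B(j,2n)$ with the same noise and initial data. In this system the outside bonds are deleted, and the outside variables are set to zero in $g$. It satisfies the same hypotheses.

By Lemma 1(b), w.o.p. both solutions stay, on $B(j,2n)$, in a region where amplitudes and Lipschitz constants of the drift are at most $\varepsilon^{-C_1}$. Here $C_1$ does not depend on the choice of a polynomially large $n$. Take $n=\lceil\varepsilon^{-C_1-1}\rceil$.

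The quantities $\Delta_m=\max_{l\in B(j,m)}|u_l-u_l'|$ satisfy $\Delta_m(t)\le\varepsilon^{-C_1}\int_0^t\Delta_{m+1}$ for $m<2n$. Hence
$$\Delta_n\le2\varepsilon^{-C_1}\frac{(\varepsilon^{-C_1}T)^n}{n!}\le e^{-1/\varepsilon}.$$
Apply Proposition 2 and Lemma 1(a) to $u'$. With probability $1-o(1)$, the original system then has $|A_l|<\nu$ and $I_l\le\xi_l+2<\ell^2$ on $[0,T]$ for all $l\in B(j,2\ell)$. Now apply Proposition 3, stopping when one of the bounds $|A_l|<\nu$, $I_l<\ell^2$ first fails. ∎

## 3. Comparison with the averaged equation

**Lemma 4.** *Let $\nu$ be a positive power of $\varepsilon$. Suppose $I\ge0$, $A(0)=0$ and*
$$dI=(\mathcal T+\sqrt{2I}\,e_t)\,dt+\sqrt{2\mathcal TI}\,dW+dA,$$
*where $I,e_t\lesssim1$ and $|A|\le\nu$ before a stopping time $\tau\le T$. Put $r=\sqrt{2(I-A+2\nu)}$. Then for $t<\tau$ we have $0\le r-\sqrt{2I}\le\sqrt{6\nu}$, and w.o.p.*
$$r(t)-r(0)-\int_0^t\Big(\frac{\mathcal T}{2r}+e_s\Big)ds-\sqrt{\mathcal T}\,W(t)\lesssim\nu^{1/6}.$$

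*Proof.* The first claim is immediate. Let $z=\sqrt{2I}/r$, so that $2\nu r^{-2}\le1-z^2\le6\nu r^{-2}$. Itô's formula gives
$$dr=\Big(\frac{\mathcal T(2-z^2)}{2r}+ze_t\Big)dt+z\sqrt{\mathcal T}\,dW,$$
$$d\log r=\Big(\frac{\mathcal T(1-z^2)}{r^2}+\frac{ze_t}r\Big)dt+\frac{z\sqrt{\mathcal T}}r\,dW.$$
The first equation gives $\int r^{-1}\lesssim1$ w.o.p. Since $r\ge\sqrt\nu$, it follows that $\int r^{-2}\lesssim\nu^{-1/2}$.

The second equation then gives $\int\nu r^{-4}\lesssim\nu^{-1/4}$. By Hölder's inequality, $\int\nu r^{-3}\lesssim\nu^{1/6}$. Also $\int(1-z)\lesssim\nu^{1/2}$. So replacing $z$ by $1$ in the first equation costs $\lesssim\nu^{1/6}$ in the drift and $\lesssim\nu^{1/4}$ in the martingale. ∎

We also use an elementary monotonicity fact. Suppose nonnegative continuous functions satisfy $r=\int_0^\cdot\frac{\mathcal T}{2r}+y$ and $\bar r=\int_0^\cdot\frac{\mathcal T}{2\bar r}+\bar y$. Then
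$$\sup_{[0,t]}|r-\bar r|\le2\sup_{[0,t]}|y-\bar y|.\tag{6}$$
Indeed, the difference of the integrals decreases on every interval where $r>\bar r$, and increases where $r<\bar r$.

**Lemma 5.** *Let $\nu=\varepsilon^b$ and $w=\nu^{1/6}$, and fix $m$. Let $k^1,\dots,k^m$ be nonzero integer vectors of norm at most $K$, with disjoint supports of bounded size. Suppose that before a stopping time $\tau\le T$ we have $|A_l|\le\nu$ and $I_l\le\ell^2$ within distance $1$ of these supports. Then for $t\ge\sqrt w$,*
$$\mathbb P\big(t<\tau,\ |k^i\cdot\omega(I(t))|\le w\text{ for all }i\big)\lesssim w^{m/4}.$$
*Under the density assumption in (C), this holds for all $t\ge0$.*

*Proof.* Put $s=\sqrt w$. At the sites of the supports, apply Lemma 4 with $e_l=g_l\cdot e^{i\varphi_l}$, obtaining processes $r_l$. On $[t-s,t]$ define $d\hat W_l=dW_l+\mathcal T_l^{-1/2}e_l\mathbf 1_{[0,\tau)}dt$, and solve
$$d\hat r_l=\frac{\mathcal T_l}{2\hat r_l}\,dt+\sqrt{\mathcal T_l}\,d\hat W_l,\qquad\hat r_l(t-s)=r_l((t-s)\wedge\tau).$$
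By (6), w.o.p. on $\{t<\tau\}$ we have $\hat I_l-I_l(t)\lesssim w$, where $\hat I_l=\hat r_l(t)^2/2$.

By Girsanov's theorem, the $\hat W_l$ are independent Brownian motions under a measure $\mathbb Q$ with $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le\exp(K^Cs)\le2$. Under $\mathbb Q$, given the past at time $t-s$, the $\hat r_l$ are distributed as moduli of independent planar Brownian motions. So the $\hat I_l$ are conditionally independent, with densities at most $1/(\mathcal T_ls)$.

Since $|\omega_l'|\ge c_0$, the event that $k^i\cdot\omega(\hat I)\lesssim w$ for all $i$ has $\mathbb Q$-probability $\lesssim(w/s)^m$. The Cauchy–Schwarz inequality gives the first claim.

For $t<s$, equation (2) gives $I_l(t)-I_l(0)\lesssim w^{1/4}$ w.o.p. on $\{t<\tau\}$. The relevant initial actions must then lie in a set of Lebesgue measure $\lesssim w^{m/4}$. ∎

*Proof of Proposition 3.* We first average $P=g_l\cdot u_l$ for $l\in B(j,\ell)$. Put
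$$\psi=\sum_{0<|k|\le K}\frac{1-\zeta(k\cdot\omega/w)}{i\,k\cdot\omega}P_k .$$
Before $\tau$, the derivatives of $\psi$ of order at most two are $\lesssim w^{-3}$. By (5) and the rapid decay of $P_k$,
$$P-\mathcal R_l=\{\psi,H\}-\{\psi,H-H_0\}+\sum_{0<|k|\le K}\zeta(k\cdot\omega/w)P_k+O(\varepsilon).$$
Integrate in time, take the supremum over $t<\tau$, and take expectations. The first term contributes $\lesssim\varepsilon w^{-3}$, by Itô's formula. The second contributes $\lesssim\delta w^{-3}$. The third contributes $\lesssim w^{1/4}$, by Lemma 5 with $m=1$.

Note that $\varepsilon\le\delta\le w^6$. By Markov's inequality, with probability $1-o(1)$ the processes
$$A_l+\int_0^\cdot(g_l\cdot u_l-\mathcal R_l)\,ds,\qquad l\in B(j,\ell),$$
all stay below $\nu_1=w^{1/8}$ in modulus before $\tau$. Stop also when one of them reaches $\nu_1$.

Let $\bar g_l(r)$ be the angular average of $g_l\cdot e^{i\varphi_l}$, as a function of the moduli $r$. It is locally Lipschitz with a polynomially growing constant, and $\mathcal R_l=r_l\bar g_l$. Lemma 4 therefore applies to $I_l$ with $\nu_1$ in place of $\nu$ and $e=\bar g_l(|u|)$.

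On the other hand, $\bar r_l=(2\bar I_l)^{1/2}$ satisfies
$$d\bar r_l=\Big(\frac{\mathcal T_l}{2\bar r_l}+\bar g_l(\bar r)\Big)dt+\sqrt{\mathcal T_l}\,dW_l.$$
Indeed, (3) is the action equation of the *effective equation* [D1, §4.3], obtained from (1) by deleting $H$ and averaging the field $g$ over rotations. The effective equation has additive noise, so its components avoid $0$ at positive times, and their moduli satisfy the displayed equation.

By the tail assumption and Lemma 1(a), the following holds outside an event of probability $Ce^{-y/C}+o(1)$: for all $l\in B(j,2\ell)$ and $t<\tau$,
$$I_l+\bar I_l\le y+C\log(2+|l-j|).$$
Let $\Delta_m(t)=\max_{l\in B(j,m)}\sup_{[0,t]}\big||u_l|-\bar r_l\big|$ and $\alpha_m=C(y+\log(m+2))^C$. By (6), for $m\le\ell$,
$$\Delta_m(t)\le K^C\nu_1^{1/6}+\alpha_m\int_0^t\Delta_{m+1}.$$
Iterating $n=\lfloor\ell\rfloor$ times gives
$$\Delta_0\le K^C\nu_1^{1/6}\sum_{m\ge0}\frac{(\alpha_mT)^m}{m!}+\Delta_n\frac{(\alpha_nT)^n}{n!}.$$
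For fixed $y$ the series converges and the last term is $O(\varepsilon)$. Since $\nu_1^{1/6}=\varepsilon^{b/288}$, we conclude by letting $\varepsilon\to0$ and then $y\to\infty$. ∎

## 4. A local normal form

From now on $N\le\varepsilon^{-M}$. Multiply each bond term and each $g_j$ by $\prod\zeta(I_l/4\ell^2)$, the product being over its variables. Multiply $F_j$ by $\zeta(I_j/8\ell^2)$. This does not change the dynamics while all actions are at most $2\ell^2$. In §§4–6 we use this truncated system.

For $0<\eta\le1$, let $\mathcal S(\mu)$ consist of the sums $P=\sum_{x\in\mathcal C}P_x$ with the following properties. Each $P_x$ depends only on the variables in a ball of bounded radius around $x$. It is invariant under simultaneous rotation of all variables. For all multi-indices $\alpha,\alpha'$,
$$|\partial_u^\alpha\partial_\varphi^{\alpha'}P_x|\le C_{\alpha\alpha'}\ell^{C_{\alpha\alpha'}}\mu\,\eta^{-|\alpha|}.$$
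Then $\{\mathcal S(\mu),\mathcal S(\mu')\}\subset\mathcal S(\mu\mu'\eta^{-2})$. Put
$$P_x^{\rm res}=\sum_k\zeta(k\cdot\omega/\eta)P_{x,k}.$$
Call a function $\mathcal E$ *negligible* if $\nabla_j\mathcal E\lesssim\varepsilon^2$ for all $j$. A map has *range* $R$ if its $j$th component depends only on the variables in $B(j,R)$.

**Lemma 6.** *Let $\mu\le\delta\le\eta^5$, $Z\in\mathcal S(\delta)$, $P\in\mathcal S(\mu)$, and let $\mathcal E$ be negligible. There is a symplectic diffeomorphism $\Phi$ such that*
$$(H_0+Z+P+\mathcal E)\circ\Phi=H_0+Z+P^{\rm res}+P'+\mathcal E',$$
*where $P^{\rm res}\in\mathcal S(\mu)$, $P'\in\mathcal S(\mu\delta\eta^{-3})$ and $\mathcal E'$ is negligible. The maps $\Phi^{\pm1}$ have bounded range, and each component of $\Phi^{\pm1}-\mathrm{id}$ has $C^2$ norm $\lesssim\delta\eta^{-4}$.*

*Proof.* Let
$$\chi_x=\sum_{k\neq0}\frac{1-\zeta(k\cdot\omega/\eta)}{i\,k\cdot\omega}P_{x,k}.$$
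Angular derivatives cost no power of $\eta$, so the $P_{x,k}$ obey the bounds for $P_x$ with any extra factor $(1+|k|)^{-m}$. Hence $\sum_x\chi_x\in\mathcal S(\mu/\eta)$ and $P^{\rm res}\in\mathcal S(\mu)$. By (5), $\{H_0,\chi_x\}=P_x^{\rm res}-P_x$.

Split the sites into boundedly many classes so that, within a class, the $\chi_x$ depend on disjoint sets of variables. Let $\chi$ be their sum over one class. Its time-one flow and the inverse flow have bounded range. The components of its vector field have $C^2$ norm $\lesssim\mu\eta^{-4}$.

Compose the Hamiltonian with this flow and expand by Taylor's formula. The term $\{H_0,\chi\}$ replaces $P_x$ by $P_x^{\rm res}$ for $x$ in the class. All other iterated brackets of $H_0+Z+P$ with $\chi$ lie in $\mathcal S(\mu\delta\eta^{-3})$. Each additional bracket gains a factor $\mu\eta^{-3}\le\delta^{2/5}$, so the integral remainder is negligible after boundedly many terms. Composition with the flow preserves negligibility. Now treat the classes in turn. ∎

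After boundedly many applications of the lemma, write $u=\Phi(v)$. Let $R_0\ge1$ bound all ranges and radii; it does not depend on $\kappa$. Put
$$\mathcal K_x=\Big\{k:\ 0<|k|\le K,\ \operatorname{supp}k\subset B(x,R_0),\ \sum_lk_l=0\Big\}.$$
The harmonics with $|k|>K$ have a negligible sum.

In the variables $v$ the generator is $\varepsilon^{-1}\{\cdot,H\}+\mathcal L$, where
$$\mathcal L=\tfrac12\mathsf a:\nabla^2+\mathsf b\cdot\nabla,\qquad\mathsf b_j\lesssim1.$$
The matrix $\mathsf a$ is banded, and the entries of $\mathsf a-\operatorname{diag}(\mathcal T_j)$ have $C^1$ norm $\lesssim\delta\eta^{-4}$. The block $\mathsf a_{jl}$ depends only on variables within distance $2R_0$ of $j$ or $l$.

Let $J=I_j(v)+\phi(v)$, and let $\mathcal M^\phi$ be the martingale part of $\phi(v(t))$. Apply Itô's formula to $J-I_j(u)$. As long as the actions are at most $2\ell^2$, the function $I_j(v)-I_j(u)$ has $C^2$ norm $\lesssim\delta\eta^{-4}$. So w.o.p.
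$$A_j(t)=\int_0^t\big(\varepsilon^{-1}\{J,H\}+\mathcal L\phi\big)ds-\phi(v)\Big|_0^t+\mathcal M^\phi_t+O(K^C\delta\eta^{-4}).\tag{7}$$

## 5. Proposition 2 in cases (A) and (B)

Take $\eta=c_0$. In case (A), apply Lemma 6 once to the interaction and put $\mu=\delta^2$. Each nonzero harmonic of a bond term has $|k\cdot\omega|\ge2c_0$ on the support of that term, so $P^{\rm res}$ depends only on the actions. In case (B), take $\Phi=\mathrm{id}$ and $\mu=\delta$. In both cases
$$H=H_0+Z(I)+\mu\sum_x\sum_{k\in\mathcal K_x}P_{x,k}+\mathcal E$$
in the variables $v$, with $Z\in\mathcal S(\delta)$, $P\in\mathcal S(1)$ and $\mathcal E$ negligible. We work before $\tau_*$.

Put $\lambda=\varepsilon^{1/3}$ and $\theta=\mu/\lambda^2$. By the assumptions on $a$, the number $\theta$ is a positive power of $\varepsilon$, and $\delta\le\lambda$. Define $J_j=I_j+\phi_j$, where
$$\phi_j=\mu\sum_x\sum_{k\in\mathcal K_x}k_j\,\frac{1-\zeta(k\cdot\omega/\lambda)}{k\cdot\omega}\,P_{x,k}.$$

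Let $\rho_k^2=\sum_{l\in\operatorname{supp}k}|v_l|^2$ and $X_k=\lambda+|k\cdot\omega|$. The support of $k$ has at least two sites, and $P_{x,k}$ vanishes when the variable at any of them is zero. Hence
$$P_{x,k}\lesssim\rho_k^2,\qquad\nabla P_{x,k}\lesssim\rho_k,\qquad\nabla(k\cdot\omega)\lesssim\rho_k.$$
Define
$$\Gamma_j=\sum_k\sum_r\frac{r\rho_k^2}{(r+|k\cdot\omega|)^2}\lesssim\lambda^{-1}.$$
Here $k$ runs over the vectors of $\bigcup_x\mathcal K_x$ with $k_j\ne0$, and $r$ over the numbers $\lambda,2\lambda,4\lambda,\ldots$ not exceeding $1$. For these $k$,
$$\frac{\rho_k^2}{X_k}\lesssim1+\Gamma_j,\qquad\frac{\rho_k^2}{X_k^2}\le\frac{\Gamma_j}\lambda,\qquad\frac{\rho_k^2}{X_k^3}\le\frac{\Gamma_j}{\lambda^2}.$$
It follows that $\phi_j\lesssim\theta\lambda$ and $\partial_\varphi\phi_j\lesssim\mu(1+\Gamma_j)$. Differentiating, we also get
$$\nabla\phi_j\lesssim\mu\sum_k\Big(\frac{\rho_k}{X_k}+\frac{\rho_k^2}{X_k^2}\Big)\lesssim\theta\lambda(1+\Gamma_j)\lesssim\theta,$$
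$$\nabla^2\phi_j\lesssim\mu\sum_k\Big(\frac1{X_k}+\frac{\rho_k^2}{X_k^3}\Big)\lesssim\theta(1+\Gamma_j).$$

By (5),
$$\{J_j,H\}=-i\mu\sum_{x,k}k_j\zeta(k\cdot\omega/\lambda)P_{x,k}+\{\phi_j,Z\}+\mu\sum_{x,k}\{\phi_j,P_{x,k}\}+\{J_j,\mathcal E\}.$$
The second term involves only angular derivatives of $\phi_j$. Their coefficients satisfy $\partial_{I_l}Z\lesssim\delta$, by rotation invariance and the $C^2$ bound on $Z$. Since $\mu/\varepsilon=\theta/\lambda$, we obtain
$$\varepsilon^{-1}|\{J_j,H\}|+|\mathcal L\phi_j|\lesssim\theta(1+\Gamma_j)+\varepsilon.\tag{8}$$
Put $\mathcal G=\max_j\int_0^{\tau_*}\Gamma_j\,dt$. Then (7) gives, w.o.p.,
$$A_j\lesssim\theta(1+\mathcal G)+\delta.$$

It remains to bound $\mathcal G$. Extend the $\omega_l$ to negative arguments as $C^2$ functions, and put $y=\sum_lk_l\omega_l(J_l)$. Then $|y-k\cdot\omega(I)|\le\lambda$. With sums over $l\in\operatorname{supp}k$, the drift of $y$ is $\lesssim1+\theta\sum_l\Gamma_l$, by (8). Also $d\langle y\rangle/dt\lesssim1$. Since $|\omega_l'|\ge c_0$ and $\mathsf a$ is uniformly elliptic,
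$$\rho_k^2\lesssim\frac{d\langle y\rangle}{dt}+\sum_l|\nabla\phi_l|^2\lesssim\frac{d\langle y\rangle}{dt}+\theta^2\lambda\sum_l(1+\Gamma_l).$$

Choose $\Psi$ with $\Psi''(y)=r/(r+|y|)^2$ and $|\Psi'|\le1$. Itô's formula gives, w.o.p.,
$$\int_0^{\tau_*}\Psi''(y)\,d\langle y\rangle\lesssim1+\theta\mathcal G.$$
Moreover $\Psi''\le1/\lambda$, and $r/(r+|k\cdot\omega|)^2\le4\Psi''(y)$. Summing over $k$ and $r$ yields $\mathcal G\lesssim1+\theta\mathcal G$. Since $K^C\theta\to0$, we get $\mathcal G\lesssim1$.

Thus $A_j\lesssim\theta+\delta$ w.o.p. Any $b>0$ with $\varepsilon^{2b}\ge\max(\theta,\delta)$ works. ∎

## 6. Proposition 2 for every $a>0$

Set
$$\eta=\delta^{1/5},\qquad\sigma=\eta^{1/20},\qquad h=\sigma^2,\qquad\nu=\sigma^{1/2},\qquad w=\nu^{1/6}.$$
Each application of Lemma 6 gains a factor $\eta^2$. After boundedly many steps, $H=\mathcal H+\mathcal E$ in the variables $v$, where $\mathcal E$ is negligible and
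$$\mathcal H=H_0+\sum_x\Big(Z_{x,0}+\sum_{k\in\mathcal K_x}Z_{x,k}\Big),\qquad Z_{x,k}=0\ \text{ where }\ |k\cdot\omega|\ge\eta.$$

### 6.1 Good configurations

Fix an integer $n$ with $\eta^{2n}\le\varepsilon^3$, an integer $L$, and $c_1>0$. Put $R=7R_0(L+n+3)$.

Given an action vector $I^*$, call $k\in\mathcal K_x$ *resonant* if $|k\cdot\omega(I^*)|\le w$. Call the site $x$ resonant if $\mathcal K_x$ contains a resonant vector. Call $I^*$ *good* if:

1. $\max_lI_l^*\le\ell^2$;
2. every ball $B(j,R)$ contains at most $L$ resonant sites;
3. $|\sum_l\omega_l'(I_l^*)y_l^2|\ge c_1\sum_ly_l^2$ for all $y$ in the span of the resonant vectors.

Fix a good $I^*$. The estimates in §§6.1–6.4 are uniform in this choice. For $i=1,2$ let
$$U_i=\{v:\max_l|I_l(v)-I_l^*|<i\sigma^{3/4}\}.$$
On $U_2$, the term $Z_{x,k}$ vanishes identically for every non-resonant $k\in\mathcal K_x$.

Fix a site $j$. By condition 2 and the pigeonhole principle, there are positive multiples $r_0<\dots<r_{n+1}$ of $7R_0$, all below $R$, such that
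$$\text{no resonant site }x\text{ satisfies }\big||x-j|-r_m\big|\le3R_0.\tag{9}$$
Put $\Lambda_m=B(j,r_m)$. Let $\mathcal K^*$ be the set of resonant vectors whose support meets $\Lambda_0$. By (9), their supports lie inside $\Lambda_0$.

Let $\tilde\omega_l$ equal $\omega_l$ on $\{I_l\ge0:|I_l-I_l^*|\le2\sigma^{3/4}\}$, extended affinely to a $C^1$ function on $\mathbb R$. Then $|\tilde\omega_l'|\ge c_0$ and $\tilde\omega_l'-\omega_l'(I_l^*)\lesssim\sigma^{3/4}$. Condition 3 gives
$$|(I-I')\cdot(\tilde\omega(I)-\tilde\omega(I'))|\ge\tfrac12c_1|I-I'|^2\qquad\text{if }I-I'\in\operatorname{span}\mathcal K^*.\tag{10}$$

### 6.2 Integrals that persist through resonances

**Lemma 7.** *For $s\in\{\eta,\sigma\}$ there is a smooth $\phi^s:\mathbb R^{\Lambda_0}\to\mathbb R$ such that:*

*(a) $\partial^\alpha\phi^s\lesssim s^{1-|\alpha|}$ for $|\alpha|\le2$;*

*(b) $\phi^s$ is supported where $|k\cdot\tilde\omega|\le3s$ for some $k\in\mathcal K^*$;*

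*(c) $J=I_j+\phi^s(I)$ satisfies $\{J,\mathcal H\}=0$ on $U_2$.*

*Proof.* Call a polygonal path in $\mathbb R^{\Lambda_0}$ *admissible* if each segment is parallel to some $k\in\mathcal K^*$ and lies in $\{|k\cdot\tilde\omega|<2s\}$ for that $k$.

We claim that admissible paths have diameter $\lesssim s$. We use induction on the dimension $m\le|\Lambda_0|$ of the span $E$ of the vectors used. The case $m=0$ is trivial. Suppose all paths of smaller dimension have diameter at most $D$, where $s\le D\lesssim s$. Consider a path of dimension $m$ and diameter greater than $2D$.

Every point $I$ of this path lies on a subpath of diameter exactly $2D$. By induction, that subpath uses a basis $k^1,\dots,k^m$ of $E$. Hence $k^i\cdot\tilde\omega(I)\lesssim s$ for all $i$. The Gram matrix of this basis has integer entries $\lesssim1$ and determinant at least $1$. By Cramer's rule, the orthogonal projection of $\tilde\omega(I)$ onto $E$ is $\lesssim s$.

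For two points $I,I'$ of the path we have $I-I'\in E$. So (10) gives $|I-I'|^2\lesssim s|I-I'|$, which proves the claim.

Let $J^0(I)$ be the supremum of $I_j'$ over all $I'$ joined to $I$ by an admissible path, including $I'=I$. This function is constant along admissible paths. It is lower semicontinuous, since small translates of admissible paths are admissible. By the claim, $0\le J^0-I_j\lesssim s$. The difference vanishes outside the sets $\{|k\cdot\tilde\omega|<2s\}$.

Let $J$ be the convolution of $J^0$ with an even mollifier of radius $K^{-C}s$. Choose $C$ so that each $k\cdot\tilde\omega$ varies by at most $s/2$ over this distance. Then $\phi^s=J-I_j$ is the mollification of $J^0-I_j$, which gives (a) and (b).

If $|k\cdot\tilde\omega(I)|\le s$, then $J^0$ is locally constant in the direction $k$ throughout the mollification ball around $I$. So $k\cdot\nabla J(I)=0$. Together with (5) and the support of $Z_{x,k}$, this proves (c). ∎

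**Lemma 8.** *Start from any $v(0)\in U_1$. Then w.o.p., for all $j$ and all $t\le h$,*
$$I_j(v(t))-I_j(v(0))\lesssim\sigma,\qquad A_j(t)\lesssim\sigma.$$

*Proof.* For each $j$ use Lemma 7 with $s=\sigma$. Until the exit from $U_2$, the process $J$ has drift $\lesssim1/\sigma$ and diffusion coefficient $\lesssim1$. In time $h=\sigma^2$ it therefore changes by $\lesssim\sigma$ w.o.p., and so does $I_j(v)$. This holds simultaneously for all $j$, so no exit occurs. The bound on $A_j$ follows from (2). ∎

Summing this bound over $T/h$ time steps is not enough. The next two lemmas provide the necessary cancellation.

### 6.3 A local Fisher information bound

For a probability density $\mathsf p$ on $\mathbb R^q$ put
$$S(\mathsf p)=\int\mathsf p\log\mathsf p,\qquad\mathcal F(\mathsf p)=\int\frac{|\nabla\mathsf p|^2}{\mathsf p}.$$
We use three standard facts:

- $\mathcal F$ is convex and does not increase when passing to a marginal;
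- Stam's inequality, $\mathcal F\ge2\pi eq\,e^{2S/q}$;
- $S\ge-C_q\log(2+\int|x|^2\mathsf p)$.

Let $\mathsf p_\Lambda(t)$ be the density of $(v_l(t))_{l\in\Lambda}$.

**Lemma 9.** *For every starting point in $U_1$,*
$$\int_{2\varepsilon}^h\mathcal F(\mathsf p_{\Lambda_1})\,dt\lesssim1.$$

*Proof.* The truncated equation for $u$ has additive noise and a drift that is bounded with all derivatives. So for $t>0$ the full densities of $u$ and $v$ are Schwartz functions with Gaussian lower bounds. This justifies the differentiations and integrations by parts below. Second moments are at most $\varepsilon^{-C}$, so all entropies below are at least $-C\ell$.

*Step 1: a crude bound.* For a marginal of $u$ on boundedly many sites, the Fokker–Planck equation gives
$$\dot S\le-\tfrac{c_0}2\mathcal F+K^C\varepsilon^{-1}\mathcal F^{1/2}\le-\tfrac{c_0}4\mathcal F+\varepsilon^{-5/2}.$$
By Stam's inequality, $y=e^{-2S/q}$ satisfies $\dot y\ge C^{-1}-C\varepsilon^{-5/2}y$. Hence $S(\varepsilon)\le C\ell$, and integration gives $\int_\varepsilon^h\mathcal F\le\varepsilon^{-3}$.

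To transfer this to $v$, use
$$\mathcal F(\mathsf p_\Lambda)^{1/2}=\sup\big\{\mathbb E\operatorname{div}\xi(v_\Lambda):\ \xi\in C_c^\infty,\ \mathbb E|\xi(v_\Lambda)|^2\le1\big\}.$$
Since $\Phi$ preserves volume, pushing $\xi$ forward by $\Phi$ preserves its divergence. The new field has comparable length. Its components and its arguments involve only the $u_l$ within distance $3R_0$ of $\Lambda$. Therefore $\int_\varepsilon^h\mathcal F(\mathsf p_{\Lambda_{n+1}})\lesssim\varepsilon^{-3}$.

Choose $t_0\in[\varepsilon,2\varepsilon]$ at which this Fisher information is $\lesssim\varepsilon^{-4}$. Put $D_m=\int_{t_0}^h\mathcal F(\mathsf p_{\Lambda_m})\,dt$.

*Step 2: a recursion.* Fix $1\le m\le n$. Write $\Lambda=\Lambda_m$ and $\Lambda^+=B(j,r_m+2R_0)$. Let $\mathsf q$ be the average of $\mathsf p_{\Lambda^+}$ over the angles at the sites of $\Lambda^+\setminus\Lambda$, and let $\psi=\log\mathsf q$. Functions that do not depend on these angles have the same mean under $\mathsf q$ and $\mathsf p_{\Lambda^+}$. In particular $\mathbb E|\nabla\psi|^2=\mathcal F(\mathsf q)$.

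With $\mathsf p$ the full density,
$$\frac d{dt}S(\mathsf q)=\varepsilon^{-1}\mathbb E\{\psi,\mathcal H+\mathcal E\}+\mathbb E\,\mathsf b\cdot\nabla\psi-\frac12\int\nabla\psi\cdot\operatorname{div}(\mathsf a\mathsf p).\tag{11}$$

Let $\mathcal H_\Lambda$ be the sum of those terms of $\mathcal H$ that involve a site of $\Lambda$ and do not vanish identically on $U_2$. By (9), it depends only on $v_\Lambda$ and on the actions in $\Lambda^+\setminus\Lambda$. Hence
$$\mathbb E\{\psi,\mathcal H_\Lambda\}=\int\mathsf q\,\{\log\mathsf q,\mathcal H_\Lambda\}=\int\{\mathsf q,\mathcal H_\Lambda\}=0.$$

Again by (9), every other term of $\mathcal H$ is of one of three kinds: it vanishes on $U_2$, it depends only on actions outside $\Lambda$, or it involves no site of $\Lambda^+$. So $\{\psi,\mathcal H-\mathcal H_\Lambda\}=0$ on $U_2$. By Lemma 8, the first two terms on the right of (11) are therefore
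$$\lesssim\big(1+\varepsilon^{-1}\mathbb P(v(t)\notin U_2)^{1/2}\big)\mathcal F(\mathsf q)^{1/2}\lesssim\mathcal F(\mathsf q)^{1/2}.$$

In the last term of (11), derivatives in variables outside $\Lambda^+$ integrate to zero. The remaining entries of $\mathsf a$ depend only on $v_{\Lambda_{m+1}}$, so we may replace $\mathsf p$ by $\mathsf p_{\Lambda_{m+1}}$. The constant part $\operatorname{diag}(\mathcal T_l)$ contributes at most $-\frac{c_0}2\mathcal F(\mathsf q)$. The rest of $\mathsf a$ is $\lesssim\eta$ in $C^1$, so it contributes
$$\lesssim\eta\,\mathcal F(\mathsf q)^{1/2}\big(1+\mathcal F(\mathsf p_{\Lambda_{m+1}})\big)^{1/2}.$$
Altogether,
$$\frac d{dt}S(\mathsf q)\le-\frac{c_0}4\mathcal F(\mathsf q)+K^C\big(1+\eta^2\mathcal F(\mathsf p_{\Lambda_{m+1}})\big).$$

We have $\mathcal F(\mathsf p_\Lambda)\le\mathcal F(\mathsf q)\le\mathcal F(\mathsf p_{\Lambda_{n+1}})$. In particular $S(\mathsf q(t_0))\le C\ell$, by Stam's inequality. Integrating gives
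$$D_m\lesssim1+\eta^2D_{m+1}.$$
Hence $D_1\lesssim1+\eta^{2n}\varepsilon^{-3}\lesssim1$. ∎

### 6.4 Cancellation in one time step

**Lemma 10.** *If $u(0)$ is deterministic and $I(u(0))=I^*$ is good, then $\mathbb E|A_j(h)|\lesssim\sigma^3$.*

*Proof.* Let $\phi=\phi^\eta(I(v))\prod_{l\in\Lambda_0}\zeta(I_l/4\ell^2)$. The cutoff equals $1$ on $U_2$. Put $\Theta=\mathcal L\phi$ and
$$\mathcal Z=\{v:\ |k\cdot\tilde\omega|\le3\eta\text{ for some }k\in\mathcal K^*\}.$$
By Lemma 7, $\phi\lesssim\eta$, $\nabla\phi\lesssim\mathbf 1_{\mathcal Z}$ and $\Theta\lesssim\eta^{-1}\mathbf 1_{\mathcal Z}$.

First consider any starting point in $U_1$. For $l\in\operatorname{supp}k$, the set $\{|k\cdot\tilde\omega|\le3\eta\}$ meets every $v_l$-plane in area at most $C\eta$. On each such plane apply Hölder's inequality and the embedding $H^1(\mathbb R^2)\subset L^{20}(\mathbb R^2)$ to $\sqrt{\mathsf p_{\Lambda_1}}$. Integrating over the other variables gives
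$$\mathbb P(v(t)\in\mathcal Z)\lesssim\eta^{9/10}\big(1+\mathcal F(\mathsf p_{\Lambda_1})\big).$$
By Lemma 9, and since $\varepsilon\le\eta^5$,
$$\int_0^h\mathbb P(v(t)\in\mathcal Z)\,dt\lesssim\eta^{9/10},\qquad\mathbb E\int_0^h|\Theta|\,dt\lesssim\eta^{-1/10}.\tag{12}$$

One integration by parts in the second-order part of $\mathcal L$ gives
$$\mathbb E\Theta(v(t))\lesssim\mathbb P(v(t)\in\mathcal Z)^{1/2}\big(1+\mathcal F(\mathsf p_{\Lambda_1})\big)^{1/2}.$$
Let $V(v,t)=\mathbb E_v\int_0^t\Theta\,ds$. The interval $[0,2\varepsilon]$ contributes $\lesssim\varepsilon/\eta$. So (12), Lemma 9 and the Cauchy–Schwarz inequality give
$$V(v,t)\lesssim\eta^{9/20}\qquad(v\in U_1,\ t\le h).$$

Now start from the point in the statement. Then $I_l(v(0))-I_l^*\lesssim\eta$ for all $l$, so by Lemma 8 the process stays in $U_1$ w.o.p. By the Markov property and (12),
$$\mathbb E\Big(\int_0^h\Theta\,dt\Big)^2=2\,\mathbb E\int_0^h\Theta(v(t))\,V(v(t),h-t)\,dt\lesssim\eta^{-1/10}\eta^{9/20}=\eta^{7/20}.$$

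Also $\mathbb E|\mathcal M_h^\phi|^2\lesssim\eta^{9/10}$ by (12), and $\varepsilon^{-1}\{J,H\}\lesssim\varepsilon$ on $U_2$. Insert these bounds in (7). On the exceptional event use $A_j(h)\lesssim\varepsilon^{-1}$. We obtain $\mathbb E|A_j(h)|\lesssim\eta^{7/40}\le\sigma^3$. ∎

### 6.5 Summing the steps

**Lemma 11.** *Let $\tau\le\tau_*$ be a stopping time. Suppose that, with probability $1-o(1)$, $I(u(mh))$ is good for every integer $m\ge0$ with $mh<\tau$. Then, with probability $1-o(1)$, $|A_j|\le\nu/2$ on $[0,\tau]$ for all $j$.*

*Proof.* If $mh<\tau$ and $I(u(mh))$ is good, put
$$Y_m=\min\Big(1,\frac{|A_j(mh+h)-A_j(mh)|}{K^C\sigma}\Big).$$
Otherwise put $Y_m=0$. For large $C$, Lemma 10 shows that the conditional mean of $Y_m$, given the past at time $mh$, is at most $\sigma^2=h$. Hence
$$\mathbb E\exp\sum_mY_m\le(1+2h)^{T/h+1}\le C,$$
and $\sum_mY_m\le K$ w.o.p.

By Lemma 8, w.o.p. the truncation at $1$ is never active, and the last incomplete step contributes $\lesssim\sigma$. So $A_j\lesssim\sigma=\nu^2$ on $[0,\tau]$ for all $j$. ∎

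It remains to check the hypothesis of Lemma 11 for $\tau=\tau_*$. Condition 1 holds by the definition of $\tau_*$. Condition 3 holds with $c_1=c_0$, because all twists have the same sign. In case (C′), condition 2 holds with $L=N$.

In case (C), choose an integer $m_0$ with $w^{m_0/4}\le\varepsilon^{M+2}$, and let $L=m_0(4R_0+1)^d$. Neither number depends on $\kappa$. If a ball $B(j,R)$ contains more than $L$ resonant sites, then $m_0$ of them are at mutual distances greater than $2R_0$. This gives $m_0$ resonant vectors with disjoint supports.

There are at most $\varepsilon^{-M}$ balls, at most $\varepsilon^{-1}$ grid times, and $\lesssim1$ choices of vectors for each ball. By Lemma 5, condition 2 fails at some grid time before $\tau_*$ with probability
$$\lesssim\varepsilon^{-M-1}w^{m_0/4}\le\varepsilon.$$
This proves Proposition 2 in cases (C) and (C′), with $b=a/200$, and completes the proof of Theorem 1. ∎

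## 7. Completion of the proof of Theorem 2

### Case (D)

Since $G$ is a polynomial, every term of the normal form other than $\mathcal E$ is a trigonometric polynomial in the angles. Its degree is bounded independently of $\varepsilon$. So in §6 the sets $\mathcal K_x$ may be replaced by fixed finite sets of nonzero vectors with zero sum. Call their union $\mathcal K$.

Let $\mathcal B$ be the closed set of action vectors at which one of the following holds:

- some $I_l=0$;
- $k\cdot\omega=k'\cdot\omega=0$ for two non-parallel vectors $k,k'\in\mathcal K$;
- $k\cdot\omega=\sum_lk_l^2\omega_l'=0$ for some $k\in\mathcal K$.

Where all actions are positive, each of these pairs of equations has independent gradients. For the first pair this follows from $\omega_l'\ne0$. For the second pair, the componentwise ratio of the gradients on $\operatorname{supp}k$ is $k_l\omega_l''/\omega_l'$. This ratio takes both signs, because $\sum_lk_l=0$.

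So $\{u:I(u)\in\mathcal B\}$ is a finite union of submanifolds of codimension two. Such a set is Lebesgue-null and polar for Brownian motion. By Girsanov's theorem it is also polar for the effective equation. Let
$$\mathcal O_m=\{I\in[0,m]^N:\operatorname{dist}(I,\mathcal B)\ge1/m\}.$$
For almost every starting point $u$, the probability that $\bar I$ leaves $\mathcal O_m$ during $[0,T]$ decreases to zero as $m\to\infty$.

Fix $m$. By compactness, for small $\varepsilon$ the resonant vectors at any point of $\mathcal O_{2m}$ are parallel, and $|\sum_lk_l^2\omega_l'|$ is bounded below for them. So every point of $\mathcal O_{2m}$ is good, with $L=N$ and $c_1=c_1(m)$.

Let $\tau$ be the minimum of $\tau_*$ and the exit time of $I$ from $\mathcal O_{2m}$. Apply Lemma 11, Lemma 1(a) and Proposition 3. With probability $1-o(1)$, before $\tau$ we have $|A_j|\le\nu/2$ and $|I_j-\bar I_j|\le\varepsilon^c$ for all $j$. If moreover $\bar I$ stays in $\mathcal O_m$, then $\tau=T$. Letting $\varepsilon\to0$ and then $m\to\infty$ proves (4).

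By Egorov's theorem, the same argument allows $\varepsilon$-dependent initial laws that satisfy (H3) and are uniformly absolutely continuous.

### Stationary measures

Equation (1) and the effective equation are elliptic and dissipative, so each has a unique stationary measure. The unique stationary measure $\pi$ of (3) is the action marginal of that of the effective equation [D1, §4.3]. In particular $\pi$ has a density.

The function $\mathcal V=e^{c'|u|^2}$ commutes with $H$. For small $c'$, condition (H2) with $\gamma=1$ shows that the generator applied to $\mathcal V$ is at most $C-\mathcal V$. So the measures $\mathfrak m^\varepsilon$ are tight and satisfy (H3) uniformly in $\varepsilon$.

They are also uniformly absolutely continuous. We use Nash's bound [Na, CL]: Brownian motion with a smooth, compactly supported, divergence-free drift has a time-one density bounded independently of the drift. Cut off $H$ and $g$ outside $\{|u|\le\varrho\}$, and remove $g$ by Girsanov's theorem. For the stationary solution this gives
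$$\mathfrak m^\varepsilon(E)\le\mathbb P\Big(\sup_{t\le1}|u(t)|\ge\varrho\Big)+C(\varrho)\,|E|^{1/2}.$$
The first term tends to zero as $\varrho\to\infty$, uniformly in $\varepsilon$. This follows from the proof of Lemma 1 with $\gamma=1$, since $\sum_lA_l=0$.

Thus (4) applies to the stationary solutions in all four cases. Let $\mathfrak m$ be a limit point of $\mathfrak m^\varepsilon$. Equation (3) inherits the Feller property from the effective equation. So (4) shows that the action marginal of $\mathfrak m$ is stationary for (3), and hence equals $\pi$.

Finally, multiply the stationary Fokker–Planck equation by $\varepsilon$ and pass to the limit. This gives $\int\{\psi,H_0\}\,d\mathfrak m=0$ for all $\psi\in C_c^\infty$, so $\mathfrak m$ is invariant under the flow of $H_0$. Since $\pi$ has a density and $\omega_l'\ne0$, the frequencies are rationally independent $\pi$-almost surely. The conditional law of the angles is therefore uniform, and $\mathfrak m=\pi\times d\varphi$. ∎

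## References

[BR] F. Barret, M. von Renesse, *Averaging principle for diffusion processes via Dirichlet forms*, arXiv:1307.4248.

[CL] E. Carlen, M. Loss, *Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier–Stokes equation*, Duke Math. J. 81 (1995).

[DH] W. De Roeck, F. Huveneers, *Asymptotic localization of energy in non-disordered oscillator chains*, Comm. Pure Appl. Math. 68 (2015); arXiv:1305.5127.

[D1] A. Dymov, *Statistical mechanics of nonequilibrium systems of rotators with alternated spins*, arXiv:1403.1219.

[D2] A. Dymov, *Nonequilibrium statistical mechanics of weakly stochastically perturbed system of oscillators*, arXiv:1501.04238.

[FP] N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).

[FW] M. Freidlin, A. Wentzell, *Long-time behavior of weakly coupled oscillators*, J. Stat. Phys. 123 (2006).

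[GPV] M. Guo, G. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988).

[HKP] G. Huang, S. Kuksin, A. Piatnitski, *Averaging for stochastic perturbations of integrable systems*, J. Dynam. Differential Equations.

[K] S. Kuksin, *Two approaches to average stochastic perturbations of integrable systems*, arXiv:2509.17159.

[Na] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[Ne] N. Nekhoroshev, *An exponential estimate of the time of stability of nearly integrable Hamiltonian systems*, Russian Math. Surveys 32 (1977).

[YW] T. Yamada, S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971).
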